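\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Low-Distortion Embedding into Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite metric is \emph{planar} if it arises as the distances among some vertices of an edge-weighted planar graph. Testing this property for $n$ points was recently shown to be NP-hard and to be solvable in time $2^{\tilde O(n^2)}$. We ask whether a quadratic exponent is needed for embedding metrics into planar graphs, and obtain the following.

(1) For every fixed $1<c<2$, no $2^{o(n^2)}$-time algorithm decides whether an $n$-point metric embeds into a planar graph with distortion at most $c$, unless the Exponential Time Hypothesis fails. On the other hand, an embedding of minimum distortion can be found in time $2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function. This determines the exponent up to a factor $\alpha(n)^{O(1)}$.

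(2) The set of planar metrics on $n$ points is a union of $2^{n^2\alpha(n)^{O(1)}}$ convex sets, each described by a linear program of polynomial size. Unconditionally, $2^{\Omega(n^2)}$ convex sets are necessary.
\end{abstract}

\section{Introduction}

Distances in planar graphs have a great deal of structure, and many algorithms rely on it. Often, however, the input is a table of distances rather than a graph, and one would like to find a planar graph that explains the table. Since the graph may use extra vertices, there is no obvious bound on the number of candidates to examine.

Formally, a metric $\rho$ on a set $X$ of $n$ \emph{terminals} is \emph{planar} if there is a planar graph $H$ with non-negative edge lengths and $X\subseteq V(H)$ such that $\rho(x,y)=\dist_H(x,y)$ for all $x,y\in X$. The \emph{planar distortion} of a metric $d$ on $X$ is the least $c$ for which some planar metric $\rho$ satisfies $d\le\rho\le c\cdot d$.

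In 2002, Linial and Rabinovich~\cite{Mat02} asked for the complexity of recognizing planar metrics, which is the case $c=1$. Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki~\cite{DKK26} recently proved that problem NP-hard and gave an algorithm with running time $2^{\tilde O(n^2)}$. The quadratic exponent is unusual. Planarity typically reduces exponents from $n$ to $\sqrt n$, and even the minimum distortion between two given $n$-point metrics can be found in time $2^{O(n\log n)}$. To our knowledge, no lower bound with a superlinear exponent was known for any value of $c$. In this paper we study how much time is really needed to compute the planar distortion.

\subsection{Our Results}

\paragraph{Computing the distortion.} Throughout, distances are rational numbers written in binary, and $L$ denotes the input length. Our main result is a lower bound under the Exponential Time Hypothesis (ETH)~\cite{IPZ01}.

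\begin{theorem}\label{thm:lower}
Fix a rational $c$ with $1<c<2$. Unless ETH fails, no algorithm decides in time $2^{o(n^2)}L^{O(1)}$ whether a given $n$-point metric has planar distortion at most $c$. This holds even if all non-zero distances are within a factor $2$ of each other.
\end{theorem}

To show that this is the right exponent, we prove an upper bound that covers every distortion. It should be viewed as an extension of the running time of~\cite{DKK26} to the optimization problem.

\begin{theorem}\label{thm:upper}
Given an $n$-point metric, its planar distortion and a planar graph attaining it can be computed in time $2^{n^2\alpha(n)^{O(1)}}L^{O(1)}$.
\end{theorem}

\paragraph{The set of planar metrics.} The algorithm covers the planar metrics by convex sets and optimizes over each one. We show that no much smaller cover exists. This statement concerns exact embeddings and needs no complexity assumption.

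\begin{theorem}\label{thm:convex}
Let $\kappa(n)$ be the least number of convex sets whose union is the set of planar metrics on $n$ labelled points. Then $2^{\lfloor n/18\rfloor^2}\le\kappa(n)\le 2^{n^2\alpha(n)^{O(1)}}$.
\end{theorem}

\begin{center}
\begin{tabular}{l|l|l}
Problem & Upper Bound & Lower Bound\\ \hline\hline
Distortion $1$ & $2^{\tilde O(n^2)}$~\cite{DKK26} & NP-hard~\cite{DKK26}\\ \hline
Distortion $c$, for $1<c<2$ & $2^{n^2\alpha(n)^{O(1)}}$ [\textbf{new}] & $2^{\Omega(n^2)}$ under ETH [\textbf{new}]\\ \hline
Minimum distortion & $2^{n^2\alpha(n)^{O(1)}}$ [\textbf{new}] & $2^{\Omega(n^2)}$ under ETH [\textbf{new}]\\ \hline\hline
Number of convex sets & $2^{n^2\alpha(n)^{O(1)}}$ [\textbf{new}] & $2^{\Omega(n^2)}$ [\textbf{new}]\\ \hline
\end{tabular}
\end{center}

\noindent\textbf{Remark.} We do not prove a $2^{\Omega(n^2)}$ time bound for $c=1$ or for $c\ge 2$. For $c=1$, Theorem~\ref{thm:convex} only rules out enumerating a fixed convex cover. Also, the hard instances have distances with $\Theta(n^2)$ bits, so Theorem~\ref{thm:lower} does not exclude faster approximation algorithms.

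\subsection{Our Techniques}

Our starting point is the work of Goranci, Henzinger and Peng~\cite{GHP17} on vertex sparsifiers. They showed that the interior of a planar graph whose terminals lie on one face can be rebuilt, by Wye-Delta transformations, into a grid-like graph of quadratic size with the same terminal distances. Thus a terminal-free region matters only through its boundary distances, and one fixed graph can stand in for all such regions. We use this principle in both directions.

For the upper bound, we view the shortest paths between terminals as a drawing of the complete graph. There are $2^{\Theta(n^4)}$ such drawings~\cite{Kyn13}, which is far too many. However, a Delta-Wye transformation shrinks any triangle formed by three shortest paths to a point, after which it can be reopened the other way. By a theorem of Gioan, it follows that only the cyclic orders of the paths around the terminals matter.

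For the lower bound, we force the terminals onto a cycle. Each side of the cycle is then a one-face instance. Its distances form a Monge matrix, and every Monge matrix is produced by a grid. The embedding problem becomes the problem of finding two Monge matrices whose entrywise minimum obeys given bounds. The main step is to place $\Theta(n^2)$ binary choices in an $n\times n$ matrix so that they all enter a single inequality. We do this by summing the Monge inequalities over a comb-shaped polygon with $\Theta(n^2)$ vertices. At every other vertex the two matrices are forced to make opposite choices, and the two resulting inequalities encode an instance of \textsc{Partition}.

\subsection{Related Work}

Metrics realizable with all terminals on one face are characterized by a four-point condition~\cite{HLST88,CO20}. The grid in Lemma~\ref{lem:grid} is a variant of the planar emulator for Monge matrices of Chang and Ophelders~\cite{CO20}. Le, Tierno and Yang~\cite{LTY26} showed that minimizing distortion into one-face metrics is NP-hard, but polynomial once the cyclic order is given. Krauthgamer, Nguyen and Zondiner~\cite{KNZ14} showed that $O(n^4)$ vertices suffice to realize any planar metric.

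Drawing the shortest paths first and then finding lengths by linear programming is the approach of Chen and Tan~\cite{CT25} and of Li, Tan and Zhang~\cite{LTZ25}. The four-point test that we use to forbid crossings is studied under the name \emph{repelling pairs} by Chen, Pylyavskyy and Tan~\cite{CPT26}. For embedding one given metric into another, Cygan et al.~\cite{CFG17} proved that the exponent $n\log n$ is optimal under ETH.

\section{Preliminaries}

A \emph{drawing} $\Gamma$ places the terminals on the sphere and joins each pair $x,y$ by a curve, denoted $xy$, that avoids the other terminals. Apart from common endpoints, there are finitely many intersection points, each a proper crossing of exactly two strands. The drawing is \emph{simple} if no curve crosses itself and any two curves share at most one point, endpoints included. The \emph{planarization} of $\Gamma$ is the plane graph whose vertices are the terminals and the crossings.

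We say that $\Gamma$ \emph{realizes} $\rho$ if the edges of its planarization can be given non-negative lengths so that every curve $xy$ is a shortest $x$--$y$ walk and has length $\rho(x,y)$. In that case, if curves $xy$ and $zw$ with four distinct endpoints cross, switching at the crossing gives
\begin{equation}\label{eq:four}
\rho(x,y)+\rho(z,w)\ \ge\ \max\{\rho(x,z)+\rho(y,w),\ \rho(x,w)+\rho(y,z)\}.
\end{equation}

The \emph{rotation system} of a simple drawing lists the clockwise order of the curves at each terminal. A \emph{triangle flip} takes a face bounded by three crossings and moves one of its three curves over the crossing of the other two. We use two known results.

\begin{theorem}[\cite{Gio22,AMRS17}]\label{thm:gioan}
Two simple drawings of the complete graph with the same rotation system can be transformed into each other by triangle flips and an orientation-preserving homeomorphism of the sphere.
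\end{theorem}

\begin{theorem}[\cite{Kyn13}]\label{thm:count}
The simple drawings of the complete graph on $n$ labelled vertices have at most $2^{n^2\alpha(n)^{O(1)}}$ distinct rotation systems.
\end{theorem}

In a matrix, rows increase southwards and columns eastwards. A \emph{cell} is the rectangle spanned by two consecutive rows $i<i'$ and two consecutive columns $j<j'$. For such a cell we put
\[
\square A=A(i,j')+A(i',j)-A(i,j)-A(i',j').
\]
The matrix $A$ is \emph{Monge} if $\square A\ge0$ on every cell. By summation, the same inequality then holds for all $i<i'$ and $j<j'$. The values $\square A$ can be prescribed freely: let $A(i,j)$ be minus the sum of the prescribed values over the cells north-west of $(i,j)$.

In \textsc{Partition} we are given non-negative integers $a_1,\dots,a_N$ and ask for signs $\eps_t\in\{\pm1\}$ with $\sum_t\eps_ta_t=0$.

\begin{theorem}[\cite{IPZ01,JLL16}]\label{thm:partition}
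Unless ETH fails, \textsc{Partition} cannot be solved in time $2^{o(N)}$ times a polynomial in the input length.
\end{theorem}

\section{An Upper Bound of $2^{n^2\alpha(n)^{O(1)}}$}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper} and the upper bound of Theorem~\ref{thm:convex}.

\subsection{Basic Tools}

We begin with a standard uncrossing argument.

\begin{lemma}\label{lem:drawing}
A metric is planar if and only if some simple drawing realizes it.
\end{lemma}
\begin{proof}
A planarization is a planar graph, so one direction is clear. For the other, let $\rho$ be the terminal metric of a plane graph $H$. Thicken the vertices of $H$ to discs and the edges to bands. For each pair of terminals, draw a curve along a shortest path, so that all crossings occur inside discs. Charge each passage through a band the length of its edge. Every walk in the planarization projects to a walk of equal length in $H$, so this drawing realizes $\rho$.

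Now take a drawing that realizes $\rho$ and has the fewest crossings. If a curve crosses itself, we can delete the loop, which must have length zero. Suppose that two curves share points $p\neq q$, at least one of which is then a crossing. Their portions between $p$ and $q$ are equally long, since both curves are shortest walks. Exchange these portions. Each crossing among $p,q$ becomes a touching point, which we pull apart.

Both operations keep the length of every curve, create no new walks, and reduce the number of crossings. Hence the drawing is simple.
\end{proof}

For a simple drawing $\Gamma$, let $K(\Gamma)$ be the set of distance vectors that it realizes. The next lemma is where the Delta-Wye transformation of~\cite{GHP17} enters.

\begin{lemma}\label{lem:flip}
The set $K(\Gamma)$ depends only on the rotation system of $\Gamma$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:gioan}, it suffices to show $K(\Gamma)\subseteq K(\Gamma')$ when $\Gamma'$ is obtained by flipping a triangle $abc$. Fix lengths $\ell$ with which $\Gamma$ realizes $\rho$. Each side of the triangle lies on a shortest path, so the three sides satisfy the triangle inequality. The Delta-Wye transformation replaces them by a star with arm lengths
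\[
y_a=\tfrac12\bigl(\ell(ab)+\ell(ac)-\ell(bc)\bigr)\ge0,
\]
and similarly $y_b$ and $y_c$. We push the arms outwards. That is, we add $y_a$ to both edges that leave the triangle at $a$, do the same at $b$ and $c$, and give the three sides length zero.

A walk that enters the triangle at $a$ and leaves it at $b$ now pays $y_a+y_b=\ell(ab)$. A walk that enters and leaves at $a$ pays $2y_a\ge0$. So every curve keeps its length and no terminal distance decreases.

Contracting the triangle in $\Gamma$ gives the same graph as contracting the flipped triangle in $\Gamma'$. Therefore the new lengths, with zero on the flipped triangle, realize $\rho$ on $\Gamma'$.
\end{proof}

We also need one drawing for each rotation system. Kyn\v{c}l~\cite{Kyn11} showed how to decide in polynomial time whether one exists. We recall how his approach produces the drawing.

\begin{lemma}\label{lem:construct}
Given a rotation system $R$, one can find in polynomial time a simple drawing with rotation system $R$, or report that none exists.
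\end{lemma}
\begin{proof}
The output can be checked, so assume that such a drawing $\Gamma^*$ exists. Let $\Sigma$ be the star of curves at one terminal. The \emph{itinerary} of any other curve is the sequence of curves of $\Sigma$ that it crosses, together with the directions of these crossings. Curves of $\Sigma$ do not cross each other, so triangle flips preserve itineraries. Applying Theorem~\ref{thm:gioan} to subdrawings with at most five terminals, we can read all itineraries from $R$ using a finite table.

Cutting the sphere along $\Sigma$ gives a disc, so an itinerary determines its curve up to isotopy relative to $X$. Draw $\Sigma$, and draw every other curve along its itinerary as a sequence of chords of the disc. Each curve is simple, because it meets each curve of $\Sigma$ at most once and so its chords interleave exactly as in $\Gamma^*$. The number of crossings is polynomial.

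Suppose that two curves bound a bigon with no terminal inside, where one corner may be a common endpoint. Choose a minimal such bigon and push one side across it. This is an isotopy, and it decreases the total number of crossings. When no bigon remains, any two curves cross as few times as their isotopy classes allow~\cite[Section~1.2]{FM12}. Comparing with $\Gamma^*$, the drawing is simple. Its rotation system is $R$, because the cyclic order of disjoint, non-isotopic arcs at a common endpoint depends only on their isotopy classes.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We list the rotation systems of simple drawings by adding one terminal at a time. Each system has $2^{O(n\log n)}$ candidate extensions, and Lemma~\ref{lem:construct} tests each of them. By Theorem~\ref{thm:count}, this takes time $2^{n^2\alpha(n)^{O(1)}}$ and yields one drawing $\Gamma$ per system.

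The planarization of $\Gamma$ has size $O(n^4)$. We have $\rho\in K(\Gamma)$ if and only if there are edge lengths $\ell\ge0$ and vertex potentials $\pi_x$, for $x\in X$, such that
\[
\ell(\text{curve }xy)=\rho(x,y)=\pi_x(y)-\pi_x(x)
\qquad\text{and}\qquad
|\pi_x(a)-\pi_x(b)|\le\ell(ab)
\]
for all terminals $x\neq y$ and all edges $ab$. Thus minimizing $c$ subject to $\rho\in K(\Gamma)$ and $d\le\rho\le c\cdot d$ is a linear program of polynomial size. By Lemmas~\ref{lem:drawing} and~\ref{lem:flip}, the best solution over all listed drawings is optimal.
\end{proof}

The metrics in $K(\Gamma)$ form a convex set, so the upper bound of Theorem~\ref{thm:convex} follows as well.

\section{Planar Metrics and Pairs of Monge Matrices}\label{sec:monge}

Both lower bounds pass through the following problem.

\begin{definition}
A \emph{Monge sandwich} $(D,U)$ consists of an $m\times m$ matrix $D$ and a set $U$ of its entries. A \emph{solution} is a pair of Monge matrices $A,B$ such that $\min(A,B)\le D$ on $U$ and $\min(A,B)\ge D$ outside $U$. A matrix \emph{meets} an entry of $U$ if it is at most $D$ there.
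\end{definition}

Fix $m\ge2$ and a bound $\Delta\ge1$, and put
\[
\sigma=\frac1{16m},\qquad \eta=\frac{\sigma}{3m\Delta}.
\]
Note that $\eta\Delta\le 1/48$. Arrange \emph{special} terminals $u_m,\dots,u_1,v_1,\dots,v_m$ in this order on a cycle $Z$, and insert two \emph{dummy} terminals between any two consecutive special ones. There are $n=6m$ terminals, and every dummy has exactly one special neighbour. A pair of terminals is \emph{plain} if it is neither an edge of $Z$ nor of the form $u_iv_j$.

\subsection{From Matrices to Graphs}

\begin{lemma}\label{lem:grid}
Let $A,B$ be Monge matrices with entries in $[-\Delta,\Delta]$. There is a planar metric $\rho\le5$ such that $\rho\le1$ on the edges of $Z$, $\rho\ge7/4$ on plain pairs, and
\[
\rho(u_i,v_j)=2+\eta\min\{A(i,j),B(i,j)\}\qquad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
Draw $Z$ with unit edges. Inside it, draw an $m\times m$ grid with vertices $g_{i,j}$. Vertical edges have length $\sigma$, and the edge $g_{i,j}g_{i,j+1}$ has length $\sigma+\eta(A(i,j+1)-A(i,j))$. Join $u_i$ to $g_{i,1}$ by a leg of length $1-(i-1)\sigma+\eta A(i,1)$, and $v_j$ to $g_{1,j}$ by a leg of length $1-(j-1)\sigma$. Outside $Z$, do the same with $B$. The resulting graph is planar, and we let $\rho$ be its terminal metric.

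We first compute the distance from $g_{i,1}$ to $g_{1,j}$ within the inner grid. The path along row $i$ and then up column $j$ has length
\[
(i+j-2)\sigma+\eta\bigl(A(i,j)-A(i,1)\bigr).
\]
Any other path with $i+j-2$ edges takes its horizontal steps in rows $i'\le i$, where they are no shorter because $A$ is Monge. Every remaining path has at least $i+j$ edges, so its length is at least
\[
(i+j)(\sigma-2\eta\Delta)\ \ge\ (i+j-2)\sigma+2m\eta\Delta,
\]
which is again no shorter. Adding the legs, the best route from $u_i$ to $v_j$ through the inner grid has length $2+\eta A(i,j)$. The outer grid gives $2+\eta B(i,j)$.

A path between terminals splits into edges of $Z$ and excursions through a grid. Legs have length at least $11/12$, so excursions have length at least $11/6$. This gives $\rho\ge7/4$ on plain pairs. A path from $u_i$ to $v_j$ that is not a single excursion has length at least $1+11/6$, which gives the formula for $\rho(u_i,v_j)$. Finally, every terminal is within distance $1$ of a special one, and special terminals are within distance $3$ of each other through a grid. Hence $\rho\le5$.
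\end{proof}

\subsection{From Graphs to Matrices}

Let $(D,U)$ be a Monge sandwich with $|D|\le\Delta$. Assign each pair of terminals a \emph{threshold}
\[
\theta=1\ \text{ on edges of }Z,\qquad
\theta(u_i,v_j)=2+\eta D(i,j),\qquad
\theta=7/4\ \text{ on plain pairs}.
\]
The edges of $Z$ and the pairs $u_iv_j$ with $(i,j)\in U$ are called \emph{upper} pairs. All other pairs are \emph{lower} pairs.

\begin{lemma}\label{lem:sound}
Let $\Lambda\ge0$. If some planar metric $\rho$ satisfies $\rho\le\Lambda+\theta$ on upper pairs and $\rho\ge\Lambda+\theta$ on lower pairs, then $(D,U)$ has a solution.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:drawing}, some simple drawing realizes $\rho$.

\begin{claim}
The curve of an edge $xy$ of $Z$ is not crossed by the curve of any upper pair $zw$.
\end{claim}
\begin{proof}
As the drawing is simple, we may assume that $x,y,z,w$ are distinct. We have $\rho(x,y)+\rho(z,w)<2\Lambda+7/2$. By~\eqref{eq:four}, it suffices to match $\{x,y\}$ to $\{z,w\}$ using two plain pairs. There are three cases.
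\begin{enumerate}
\item Let $zw$ be an edge of $Z$, with $x,y,z,w$ in cyclic order. The pairs $xz$ and $yw$ are plain unless one of them, say $xz$, consists of special terminals. Then $y$ and $w$ are dummies with special neighbours $x$ and $z$, so $xw$ and $yz$ are plain.
\item Let $zw=u_iv_j$, and let $x$ be special, say $x=u_{i'}$. Then $y$ is a dummy with special neighbour $x$, so $xu_i$ and $yv_j$ are plain.
\item Let $zw=u_iv_j$, and let $x,y$ be dummies. Their special neighbours are distinct. So we can match $\{x,y\}$ to $\{u_i,v_j\}$ without using an edge of $Z$, and both pairs are then plain.\qedhere
\end{enumerate}
\end{proof}

Consequently the curves of the edges of $Z$ form a Jordan curve, and the curve of every upper pair lies in one of the two closed discs that it bounds. Let $H_1$ and $H_2$ be the parts of the planarization in these discs. Define $A$ and $B$ by
\[
\dist_{H_1}(u_i,v_j)=\Lambda+2+\eta A(i,j),\qquad
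\dist_{H_2}(u_i,v_j)=\Lambda+2+\eta B(i,j).
\]
For $i<i'$ and $j<j'$, a $u_i$--$v_{j'}$ path and a $u_{i'}$--$v_j$ path in the same disc must share a vertex. Switching there shows that $A$ and $B$ are Monge. Outside $U$ both are at least $D$, since distances in $H_1$ and $H_2$ are at least $\rho$. For $(i,j)\in U$, the disc containing the curve $u_iv_j$ gives a matrix that meets $(i,j)$.
\end{proof}

\section{A Lower Bound of $2^{\Omega(n^2)}$}\label{sec:lower}

In this section we encode $N$ numbers in a Monge sandwich with $m=O(\sqrt N)$, and deduce Theorem~\ref{thm:lower}.

\subsection{Polygons}

A \emph{polygon} is a closed region bounded by a simple closed curve made of horizontal and vertical sides. At a convex vertex exactly one of the four quadrants lies inside the polygon, and at a reflex vertex exactly one lies outside. A convex vertex is \emph{positive} if its inside quadrant is north-east or south-west. A reflex vertex is \emph{positive} if its outside quadrant is north-west or south-east. All other vertices are \emph{negative}.

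The two ends of a side have opposite signs. If a polygon $\Pi$ is a union of cells of a matrix $F$, then all terms away from the vertices cancel in the following sum:
\begin{equation}\label{eq:sum}
\sum_{\text{cells in }\Pi}\square F\ =\sum_{p\text{ positive}}F(p)\ -\sum_{q\text{ negative}}F(q).
\end{equation}

Call $\Pi$ \emph{generic} if every horizontal or vertical segment contained in $\Pi$ contains at most one side of $\Pi$. This property will ensure that~\eqref{eq:sum} is the only obstruction in our instance.

\begin{lemma}\label{lem:comb}
For every $r\ge2$ there is a generic polygon with integer vertices that has at least $r^2$ positive vertices and fits in a square of side $O(r)$.
\end{lemma}
\begin{proof}
We write rectangles as rows $\times$ columns. For $1\le s\le r$, \emph{tooth} $s$ is the union of the stem $[-r-1,3]\times[8s,8s+3]$ and the squares
\[
[2t,2t+3]\times[8s+2t,8s+2t+3],\qquad 1\le t\le r.
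\]
For $1\le s<r$, \emph{bridge} $s$ is $[-r-1,-s]\times[8s,8s+8]$. Let $\Pi$ be the union of all teeth and bridges.

In rows $i\ge0$, tooth $s$ lies in the band $|j-i-8s|\le3$. Hence the teeth are disjoint, and $\Pi$ is a comb-shaped polygon. The north-east corner of each of the $r^2$ squares is a positive vertex.

Each negative row contains at most one horizontal side: the top of $\Pi$ or the bottom of a bridge. Each tooth has one further horizontal side in each of the distinct rows $2t$, for $1\le t\le r$, and $2t+3$, for $0\le t\le r$. A horizontal segment of $\Pi$ in such a row meets only one tooth.

Every vertical side belongs to a tooth. Those of tooth $s$ lie in the distinct columns $8s+2t$ and $8s+2t+3$, for $0\le t\le r$. A vertical segment of $\Pi$ meets at most one tooth. Thus $\Pi$ is generic.
\end{proof}

\subsection{Our Construction}

Take an instance of \textsc{Partition} and a polygon $\Pi$ from Lemma~\ref{lem:comb}, with $r$ as small as possible subject to $r^2$ being at least the number of items. Pad the instance with zeros so that its size $N$ equals the number of positive vertices of $\Pi$. List the vertices along the boundary as $p_1,q_1,\dots,p_N,q_N$, so that each $p_t$ is positive and each side $p_tq_t$ is horizontal. Indices are taken modulo $N$. Thus $q_t$ lies in the row of $p_t$ and in the column of $p_{t+1}$. Put
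\[
b_t=a_t+1,\qquad w_t^{\eps}=b_t+\eps a_t\ge1\quad(\eps=\pm1),\qquad W=\sum_t b_t.
\]

\paragraph{Rows and columns.} We index both by the numbers $i\pm\frac14$, where $i$ ranges over an interval of integers containing all coordinates of $\Pi$. So $m=O(\sqrt N)$. The \emph{block} of an integer point $z=(i,j)$ consists of the four entries $(i\pm\frac14,j\pm\frac14)$. We write $z^{\eps}=(i-\frac\eps4,\,j+\frac\eps4)$ for its north-east entry ($\eps=+1$) and its south-west entry ($\eps=-1$).

A cell is \emph{tight} if its centre lies in $\Pi$. Let $M$ be the matrix with zero first row and first column such that $\square M=0$ on tight cells and $\square M=12W$ on all other cells.

\paragraph{The sandwich.} Let $U=\{p_t^{\eps}:1\le t\le N,\ \eps=\pm1\}$, and define $D$ by
\[
D-M=\begin{cases}
-w_t^{\eps}&\text{at }p_t^{\eps},\\
0&\text{at the other two entries of the block of }p_t,\\
-b_t&\text{on the block of }q_t,\\
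-3W&\text{elsewhere.}
\end{cases}
\]
With $\Delta=12Wm^2+3W$, we have $|D|\le\Delta$.

\begin{lemma}\label{lem:no}
If $(D,U)$ has a solution, then the \textsc{Partition} instance has a solution.
\end{lemma}
\begin{proof}
Let $A,B$ be a solution. The cell centred at $p_t$ is tight. A matrix that meets both $p_t^{+1}$ and $p_t^{-1}$, and is at least $D$ outside $U$, has $\square\le-w_t^{+1}-w_t^{-1}<0$ on this cell. So neither $A$ nor $B$ meets both entries. Since both entries must be met, there is a sign $\eps_t$ such that $A$ meets $p_t^{\eps_t}$ and $B$ meets $p_t^{-\eps_t}$.

For every $t$, shift the two sides of $\Pi$ at $p_t$ by $\frac14$ each, so that they meet at $p_t^{\eps_t}$. Every side is shifted exactly once. Since $\Pi$ has integer vertices, the result is a polygon $\Pi'$ whose vertices have the same signs as before. It is a union of cells, and its $t$-th negative vertex lies in the block of $q_t$.

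All cells of $\Pi'$ are tight. Indeed, $\Pi'$ lies within $\ell_\infty$-distance $\frac14$ of $\Pi$, while a cell centre has coordinates in $\frac12\mathbb Z$ and so is either in $\Pi$ or at distance at least $\frac12$ from it. Applying~\eqref{eq:sum} to $A-M$ and $\Pi'$ gives
\[
0\ \le\ -\sum_t w_t^{\eps_t}+\sum_t b_t\ =\ -\sum_t\eps_ta_t.
\]
The same argument for $B$, with the opposite signs, gives $0\le\sum_t\eps_ta_t$. Hence $\sum_t\eps_ta_t=0$.
\end{proof}

\begin{lemma}\label{lem:yes}
If the \textsc{Partition} instance has a solution, then $(D,U)$ has a solution with entries in $[-\Delta,\Delta]$.
\end{lemma}
\begin{proof}
Let $\sum_t\eps_ta_t=0$. We construct a Monge matrix $A$ that meets every $p_t^{\eps_t}$ and is at least $D$ outside $U$. The same construction with the signs $-\eps_t$ then gives $B$.

Write $w_t=w_t^{\eps_t}$, so that $\sum_tw_t=W$. Define
\[
x_1=0,\qquad x_{t+1}=x_t+b_t-w_{t+1}.
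\]
This is consistent modulo $N$, and $|x_t|\le W$. We attach values to the sides of $\Pi$ as follows.
\begin{itemize}
\item The horizontal side at $p_t$ lies between two matrix rows. The row of $p_t^{\eps_t}$ gets the value $x_t$, and the other row gets $x_t+w_t$.
\item The vertical side at $p_t$ lies between two matrix columns. The column of $p_t^{\eps_t}$ gets the value $-x_t-w_t$, and the other column gets $-x_t$.
\end{itemize}

Consider an entry $e$ in the block of an integer point $z\in\Pi$. The maximal horizontal segment of $\Pi$ through $z$ contains at most one side, because $\Pi$ is generic. Let $\varphi(e)$ be the value that this side gives to the row of $e$, or $0$ if there is no such side. Define $\psi(e)$ in the same way from the maximal vertical segment through $z$. Put $F(e)=\varphi(e)+\psi(e)$, and put $F=0$ on the blocks of points outside $\Pi$. Then $|F|\le3W$. Let $A=M+F$, so that $|A|\le\Delta$.

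We check that $A$ is Monge. On a cell that is not tight, $\square A\ge12W-4\cdot3W=0$. For a tight cell, consider the smallest face of the integer grid that contains its centre. This face is a point, a unit segment or a unit square, and it is contained in $\Pi$. The corners of the cell lie in the blocks of its vertices. Hence two corners in the same row have the same $\varphi$, and two corners in the same column have the same $\psi$. So $\square A=\square F=0$.

It remains to check the bounds. We have $F(p_t^{\eps_t})=-w_t$, and $F=0$ at the two entries of the block of $p_t$ outside $U$. On the block of $q_t$ we have $F\ge x_t-x_{t+1}-w_{t+1}=-b_t$. Everywhere else $F\ge-3W$.
\end{proof}

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Build $(D,U)$ as above, together with the $n=6m$ terminals and the thresholds $\theta\in[1,3]$ of Section~\ref{sec:monge}. Let
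\[
\Lambda=\frac5{c-1}+\frac4{2-c},\qquad
d=\begin{cases}(\Lambda+\theta)/c&\text{on upper pairs},\\ \Lambda+\theta&\text{on lower pairs}.\end{cases}
\]
All these values lie in $[(\Lambda+1)/c,\ \Lambda+3]$. Since $\Lambda(2-c)\ge4\ge3c-2$, they are within a factor $2$ of each other, so $d$ is a metric.

Suppose that $d\le\rho\le c\cdot d$ for a planar metric $\rho$. Then $\rho\le\Lambda+\theta$ on upper pairs and $\rho\ge\Lambda+\theta$ on lower pairs. By Lemmas~\ref{lem:sound} and~\ref{lem:no}, the \textsc{Partition} instance has a solution.

Conversely, suppose that it has a solution. Lemmas~\ref{lem:yes} and~\ref{lem:grid} give a planar metric $\rho_0\le5$ with $\rho_0\le\theta$ on upper pairs and $\rho_0\ge\theta$ on lower pairs. Move each terminal to the end of a new pendant edge of length $\Lambda/2$. This gives the planar metric $\rho=\Lambda+\rho_0$ on distinct pairs. Using $c\Lambda\ge\Lambda+5$, we obtain
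\[
\begin{aligned}
d&\le\Lambda\le\rho\le\Lambda+\theta=c\cdot d&&\text{on upper pairs},\\
d&=\Lambda+\theta\le\rho\le\Lambda+5\le c\cdot d&&\text{on lower pairs}.
\end{aligned}
\]
So $d$ has planar distortion at most $c$.

The reduction runs in polynomial time, and $n^2$ is linear in the number of items. An algorithm with running time $2^{o(n^2)}L^{O(1)}$ would therefore contradict Theorem~\ref{thm:partition}.
\end{proof}

\section{Extension to Convex Covers}

We finish by proving the lower bound of Theorem~\ref{thm:convex}. We exhibit $2^{h^2}$ planar metrics on $18h$ points such that the average of any two of them is not planar. No convex set of planar metrics can contain two of these. For other values of $n$, we attach the extra terminals as leaves.

Let $m=3h$, and divide an $m\times m$ matrix into $h^2$ tiles of size $3\times3$. Let $M$ satisfy $\square M=0$ on the cells inside tiles and $\square M=4$ on all other cells. In each tile, choose either the north-east entry or the central entry, and let $S$ be the set of chosen entries. There are $2^{h^2}$ such sets. Define $F_S$ on each tile by
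\[
F_S(i,j)=-1+[\,i\ne\text{chosen row}\,]+[\,j\ne\text{chosen column}\,].
\]
Then $\square F_S=0$ inside tiles and $|F_S|\le1$, so $M+F_S$ is Monge. Moreover,
\[
\min(M,M+F_S)=M-\mathbf 1_S.
\]
Let $\rho_S$ be the planar metric that Lemma~\ref{lem:grid} gives for these two matrices, with $\Delta=\max|M|+1$.

Suppose that $S\ne S'$ and that $\frac12(\rho_S+\rho_{S'})$ is planar. Let $D=M-\frac12(\mathbf 1_S+\mathbf 1_{S'})$. Take a tile in which $S$ and $S'$ differ, and let $U$ consist of its north-east, central and south-west entries. The average metric satisfies the hypothesis of Lemma~\ref{lem:sound} with $\Lambda=0$, so $(D,U)$ has a solution.

One matrix of this solution, say $A$, meets two entries of $U$. These are the north-east and south-west corners of a rectangle inside the tile. We have $A\le M$ at both of them, and $A\le M-\frac12$ at one of them at least. At the other two corners, $A\ge D=M$. Since $\square M=0$ inside the tile, this rectangle violates the Monge inequality for $A$. This contradiction completes the proof of Theorem~\ref{thm:convex}.\qed

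\begin{thebibliography}{AMRS17}

\bibitem[AMRS17]{AMRS17}
A.~Arroyo, D.~McQuillan, R.~B. Richter, and G.~Salazar.
Drawings of $K_n$ with the same rotation scheme are the same up to triangle-flips (Gioan's theorem).
{\em Australas. J. Combin.}, 67:131--144, 2017.

\bibitem[CFG+17]{CFG17}
M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a.
Tight lower bounds on graph embedding problems.
{\em J. ACM}, 64(3), 2017.

\bibitem[CO20]{CO20}
H.-C. Chang and T.~Ophelders.
Planar emulators for Monge matrices.
In {\em Proc. of the 32nd CCCG}, 2020.

\bibitem[CPT26]{CPT26}
Y.~Chen, P.~Pylyavskyy, and Z.~Tan.
Paths and intersections: Repelling pairs.
arXiv:2607.02883, 2026.

\bibitem[CT25]{CT25}
Y.~Chen and Z.~Tan.
Paths and intersections: Characterization of quasi-metrics in directed Okamura-Seymour instances.
In {\em Proc. of the 36th SODA}, 2025.

\bibitem[DKK+26]{DKK26}
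A.~Dhar, D.~Kar, S.~Kisfaludi-Bak, H.~Le, B.~Lewandowski, and K.~W\k{e}grzycki.
Metric planarity testing is hard.
arXiv:2610.15682, 2026.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit.
{\em A Primer on Mapping Class Groups}.
Princeton University Press, 2012.

\bibitem[GHP17]{GHP17}
G.~Goranci, M.~Henzinger, and P.~Peng.
Improved guarantees for vertex sparsification in planar graphs.
arXiv:1702.01136, 2017.

\bibitem[Gio22]{Gio22}
E.~Gioan.
Complete graph drawings up to triangle mutations.
{\em Discrete Comput. Geom.}, 67, 2022.

\bibitem[HLST88]{HLST88}
C.~A.~J. Hurkens, L.~Lov\'asz, A.~Schrijver, and \'E.~Tardos.
How to tidy up your set-system?
In {\em Combinatorics (Eger, 1987)}. North-Holland, 1988.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
{\em J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem[JLL16]{JLL16}
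K.~Jansen, F.~Land, and K.~Land.
Bounding the running time of algorithms for scheduling and packing problems.
{\em SIAM J. Discrete Math.}, 30(1):343--366, 2016.

\bibitem[KNZ14]{KNZ14}
R.~Krauthgamer, H.~L. Nguyen, and T.~Zondiner.
Preserving terminal distances using minors.
{\em SIAM J. Discrete Math.}, 28(1):127--141, 2014.

\bibitem[Kyn11]{Kyn11}
J.~Kyn\v{c}l.
Simple realizability of complete abstract topological graphs in P.
{\em Discrete Comput. Geom.}, 45(3):383--399, 2011.

\bibitem[Kyn13]{Kyn13}
J.~Kyn\v{c}l.
Improved enumeration of simple topological graphs.
{\em Discrete Comput. Geom.}, 50(3):727--770, 2013.

\bibitem[LTY26]{LTY26}
H.~Le, H.~Tierno, and S.~Yang.
Planar embedding of Okamura-Seymour quasimetrics in polynomial time with an application to distributed SSSP.
arXiv:2606.31192, 2026.

\bibitem[LTZ25]{LTZ25}
G.~Z. Li, Z.~Tan, and T.~Zhang.
Paths and intersections: Exact emulators for planar graphs.
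arXiv:2507.09620, 2025.

\bibitem[Mat02]{Mat02}
J.~Matou\v{s}ek, editor.
Open problems. Workshop on Discrete Metric Spaces and their Algorithmic Applications, Haifa, 2002.

\end{thebibliography}
\end{document}
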